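# The spectral action of the harmonic Moyal plane: all orders, all even dimensions, and the sharp cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayral and Wulkenhaar computed the smooth spectral action of their harmonic Moyal spectral triple in dimension four, modulo $O(\Lambda^{-1})$. We determine its complete expansion in every even dimension $d$, for arbitrary matrix-valued Schwartz gauge and Higgs fields. We then treat the sharp cutoff, that is, the eigenvalue count. Away from self-duality its field-dependent part is in general of order $\Lambda^{d-1}$, one power above the smooth action, with a periodic coefficient governed by noncommutative Wilson loops. We also strengthen their Dixmier trace formula to an optimal Weyl law and refine their theorem on the dimension spectrum.

## 1. Setting and results

### 1.1 The operators

Let $d=2n$, let $\omega>0$, and let $\Theta$ be a real invertible skew $d\times d$ matrix. Put
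$$g=(1-\tfrac{\omega^2}4\Theta^2)^{-1},\quad G=\tfrac{\omega^2}4-\Theta^{-2},\quad C=\tfrac{\omega^2}4+\Theta^{-2},\quad c=2^{-n}\sqrt{\det\Theta\det g}.$$
The case $C=0$ is called self-dual.

Weyl quantization $f\mapsto\hat f$ identifies the Moyal algebra $(\mathcal S(\mathbb R^d),\star)$ with the algebra $\mathscr S$ of operators with Schwartz kernel on $\mathcal K=L^2(\mathbb R^n)$. It identifies $L^2(\mathbb R^d)$ with $\mathcal K\otimes\overline{\mathcal K}$. Left multiplication by $f$ becomes $\hat f$ acting on the first factor, and
$$c\operatorname{Tr}_{\mathcal K}\hat f=(4\pi)^{-n}\sqrt{\det g}\int f.\tag{1}$$

Choose $2d$ Hermitian Clifford generators $\gamma_\mu,\gamma'_\mu$ on $\mathbb C^{2^d}$, with $\gamma_\mu$ imaginary and $\gamma'_\mu$ real. Put $\Sigma=\sum_\mu(-i\gamma_\mu\gamma_\mu')$ and $\gamma_*=\prod_\mu(-i\gamma_\mu\gamma'_\mu)$. Up to a change of spin basis, both Dirac operators of [GW] equal
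$$D=-i\gamma\cdot\partial+\omega\gamma'\cdot x.$$
Its square $-\partial^2+\omega^2|x|^2+\omega\Sigma$ has spectrum $2\omega\mathbb N_0$.

Let $D_F$ be a Hermitian $r\times r$ matrix and $J_F$ an antiunitary commuting with it. On $\mathcal H=L^2(\mathbb R^d,\mathbb C^{2^d})\otimes\mathbb C^r$, let $J$ be complex conjugation tensored with $J_F$. It commutes with $\mathcal D_0=D+\gamma_*D_F$ and exchanges left and right multiplications.

For Schwartz functions $A_\mu,\phi$ with values in the Hermitian $r\times r$ matrices, set
$$\Gamma=-\gamma-\tfrac\omega2\Theta\gamma',\qquad V=\Gamma^\mu\hat A_\mu+\gamma_*\hat\phi,\qquad\mathcal D=\mathcal D_0+V+JVJ^{-1}.$$
This covers all inner fluctuations. We write
$$P=\mathcal D^2,\quad P_0=\mathcal D_0^2,\quad P_L=(\mathcal D_0+V)^2,\quad P_R=JP_LJ^{-1},\quad \langle\mathcal D\rangle=(1+P)^{1/2}.$$

*Remark.* The real structure printed in the August 2011 version of [GW] has a different spin part, and does not commute with $D$. Since $\dim\ker D=1$, a real structure commuting with $D$ must have KO-dimension $0$. This agrees with the value $2d \bmod 8$ stated there when $4\mid d$.

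### 1.2 Previous results

To my knowledge, the best results for this triple remain those of Gayral and Wulkenhaar [GW]:

1. For $d=4$, they expand $\operatorname{Tr}e^{-tP}$ modulo $O(t^{1/2})$ and evaluate the coefficients for the $U(1)$-Higgs model. They describe the eigenvalue count as the ideal spectral action, but do not analyse it.
2. For Schwartz $f$, they compute the Dixmier trace of $\hat f\langle D\rangle^{-d}$.
3. For the unfluctuated operator, they obtain the dimension spectrum $d-\mathbb N_0$, with simple poles and local residues.

For the self-dual oscillator with $d=2$, De Nittis and Sandoval [DS] proved the Dixmier formula for operators with summable matrix entries. Belmonte and De Nittis [BD] proved a residue formula for all trace-class operators and raised the corresponding question for the Dixmier trace. The recent paper [SJC] treats a two-dimensional class of affine Dirac operators that does not contain $D$. For Weyl laws in other noncommutative settings, see [MSZ, Po].

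### 1.3 Smooth cutoffs

All products of functions below are $\star$-products. Put
$$X_A=x+\Theta A,\qquad \Phi=D_F+\phi,\qquad U=\Phi^2+\omega^2X_A\cdot gX_A,$$
$$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu],\qquad D_\mu\Phi=\partial_\mu\Phi-i[A_\mu,\Phi],$$
$$\mathsf a=G^{-1/2}CX_A,\qquad \mathcal E=U+\omega\Sigma+\tfrac i2\Gamma^\mu\Gamma^\nu F_{\mu\nu}+i\Gamma^\mu\gamma_*D_\mu\Phi .$$

The heat kernel of a Laplace-type operator $-\nabla^2+\mathcal E$ on flat $\mathbb R^d$ has a local expansion $(4\pi t)^{-n}\sum_kt^k\mathbf e_k$ on the diagonal [Gi]. The $\mathbf e_k$ are universal noncommutative polynomials in $\mathcal E$, the curvature $\Omega$, and their covariant derivatives. The first three are
$$\mathbf e_0=1,\qquad\mathbf e_1=-\mathcal E,\qquad\mathbf e_2=\tfrac12\mathcal E^2+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}-\tfrac16\nabla^2\mathcal E.$$
Evaluate these polynomials on our $\mathcal E$, with covariant derivative $i[\mathsf a_\mu,\cdot\,]$ and curvature $\Omega_{\mu\nu}=i(G\Theta)_{\mu\nu}-[\mathsf a_\mu,\mathsf a_\nu]$. Let $\mathbf e_k^0$ and $U_0$ denote the values at $A=\phi=0$. Then $\mathbf e_k-\mathbf e_k^0$ is Schwartz. Define
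$$b_k=(4\pi)^{-n}\sqrt{\det g}\int\operatorname{tr}(\mathbf e_k-\mathbf e_k^0),\qquad \Delta_k=P^k-P_L^k-P_R^k+P_0^k.$$

**Theorem A.** *Each $\Delta_k$ is trace class, and as $t\downarrow0$,*
$$\operatorname{Tr}e^{-tP}\sim\coth^d(\omega t)\operatorname{tr}e^{-tD_F^2}+2\sum_{k\ge1}b_kt^{k-n}+\sum_{k\ge1}\frac{(-t)^k}{k!}\operatorname{Tr}\Delta_k.\tag{2}$$
*Write this series as $\sum_{k\ge-d}a_kt^k$. For every $\chi\in\mathcal S(\mathbb R)$,*
$$\operatorname{Tr}\chi(P/\Lambda^2)\sim\sum_ka_k\chi_k\Lambda^{-2k},$$
*where $\chi_k=\frac1{(-k-1)!}\int_0^\infty s^{-k-1}\chi(s)\,ds$ for $k<0$, and $\chi_k=(-1)^k\chi^{(k)}(0)$ for $k\ge0$.*

*Let $g^{\mu\nu}$ be the entries of $g^{-1}$, let $\kappa=g^{-1}(1-2g)^2$, and put $\tilde f=J_FfJ_F^{-1}$. With traces over $\mathbb C^r$,*
$$b_1=-\frac{\sqrt{\det g}}{\pi^n}\int\operatorname{tr}(U-U_0),$$
$$b_2=\frac{\sqrt{\det g}}{\pi^n}\int\operatorname{tr}\Big[\tfrac12(U^2-U_0^2)+\tfrac12g^{\mu\nu}D_\mu\Phi D_\nu\Phi+\big(\tfrac14g^{\mu\rho}g^{\nu\sigma}-\tfrac1{12}\kappa^{\mu\rho}\kappa^{\nu\sigma}\big)F_{\mu\nu}F_{\rho\sigma}\Big],$$
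$$\operatorname{Tr}\Delta_1=\frac2{\pi^d\det\Theta}\operatorname{tr}\Big[(g^{\mu\nu}-2\delta^{\mu\nu})\int A_\mu\int\tilde A_\nu+\int\phi\int\tilde\phi\Big].$$

For the $U(1)$-Higgs model with $d=4$, the terms through $t^0$ reproduce the heat trace of [GW]. The last sum in (2) is non-planar and depends on $J_F$. It lies entirely inside their error term.

### 1.4 The sharp cutoff

Let $N(E)$ and $N_0(E)$ count the eigenvalues of $P$ and $P_0$ below $E$. Put $u_F=e^{-i\pi D_F^2/2\omega}$ and
$$I=\{\lambda\in\mathbb R:e^{-2\pi i\lambda}\notin\operatorname{spec}u_F^2\}.$$
For $\lambda\in I$ and $k\in\mathbb N$, the energy
$$E=\Lambda^2=2\omega(k+\lambda)\tag{3}$$
lies in a spectral gap of $P_0$.

Suppose $\det C\ne0$. Let $\mathbb S=\{\eta:\eta\cdot G\eta=1\}$, with the probability measure $d\eta$ transported from the unit sphere by $G^{-1/2}$. For $\eta\in\mathbb S$, the operator $\ell_\eta=2C\eta\cdot\hat x$ generates Moyal translations along $\xi=2\Theta C\eta$.

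Let $S_A(\nu,\eta)$ be the scattering matrix, at energy $\nu$, of the pair $(\ell_\eta,\ \ell_\eta-\xi\cdot\hat A)$ on $\mathcal K\otimes\mathbb C^r$. The Dyson series of the scattering operator is the $\star$-path-ordered exponential of $i\int\xi\cdot A(x+s\xi)\,ds$, so $S_A$ is a Wilson line. With $A^-(x)=-A(-x)$, define the *Wilson loop*
$$W(\nu,\eta)=u_FS_{A^-}(\nu,\eta)\,u_FS_A(\nu,\eta).$$
Its two scattering factors correspond to the two passages of a long oscillator orbit through the field.

**Theorem B.**

*(i) Let $\det C\neq0$. There is a $1$-periodic function $\Xi$ on $I$, given by (15) below, such that at each of its continuity points, as $k\to\infty$ in (3),*
$$N(E)-N_0(E)=\big(\Xi(\lambda)+o(1)\big)\Lambda^{d-1}.$$
*For $[\lambda_1,\lambda_2]\subset I$,*
$$\Xi(\lambda_2)-\Xi(\lambda_1)=\frac{2^dc}{(n-1)!}\int_{\mathbb S}\int_{\mathbb R}\sum_{\lambda\in[\lambda_1,\lambda_2)}\dim\ker\big(W-e^{-2\pi i\lambda}\big)\,d\nu\,d\eta.\tag{4}$$
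*In particular, $\Xi$ has at most countably many discontinuities.*

*(ii) Suppose also that $D_F^2$ is scalar, as in the $U(1)$-Higgs model, and that some $\partial_\mu A_\nu-\partial_\nu A_\mu$ is not an odd function. Then $\Xi$ is nonconstant for the field $\tau A$, for all real $\tau$ outside a discrete set.*

*(iii) If $C=0$, then $N(E)-N_0(E)=O(\Lambda^{d-2})$ along (3), for each $\lambda\in I$.*

No smallness of the fields is assumed. In case (ii), $\Lambda^{1-d}(N-N_0)$ has no limit as $\Lambda\to\infty$, although the field-dependent part of every smooth action is $O(\Lambda^{d-2})$.

Theorem B does not treat singular nonzero $C$. That case cannot occur when $\Theta^2$ is scalar. Theorems A and C have no restriction on $C$.

### 1.5 Weyl law and dimension spectrum

Let $\mu_j$ denote singular values.

**Theorem C.**

*(i) For every bounded operator $a$ on $\mathcal K\otimes\mathbb C^r$ and every $0<p<\infty$,*
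$$\lim_{j\to\infty}j\,\mu_j\big(a\langle\mathcal D\rangle^{-d/p}\big)^p=\frac{2^dc}{n!}\operatorname{Tr}|a|^p\in[0,\infty].$$
*Thus $a\langle\mathcal D\rangle^{-d/p}$ has singular values $O(j^{-1/p})$ if and only if $a$ is in the Schatten class $\mathcal L_p$. For $a\in\mathcal L_1$, every Dixmier trace of $a\langle\mathcal D\rangle^{-d}$ equals $\frac{2^dc}{n!}\operatorname{Tr}a$.*

*(ii) Let $\delta=[\langle\mathcal D\rangle,\cdot\,]$ and $y=\delta^{n_1}(y_1)\cdots\delta^{n_l}(y_l)$, where each $y_i$ is $\hat f_i$ or $[\mathcal D,\hat f_i]$ for a Schwartz matrix function $f_i$. Then $\operatorname{Tr}(y\langle\mathcal D\rangle^{-z})$ extends meromorphically to $\mathbb C$. Its poles are simple and lie among the integers $z\le d$ with $z\equiv\sum n_i\pmod 2$.*

**Sources of the methods.** Lemma 1 is the Taylor expansion of Agmon–Kannai and Hitrik–Polterovich [HP]. The planar/non-planar splitting is known for the ordinary Moyal Laplacian [Va]. Theorem B is in the tradition of the cluster theorems [We, PRV], and its proof adapts Pushnitski's relation between indices and scattering matrices [Pu].

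## 2. Preliminaries

Let $X=x+\frac i2\Theta\partial$ and $Y=x-\frac i2\Theta\partial$ be left and right multiplication by $x$. They act on $\mathcal K$ and $\overline{\mathcal K}$ respectively, and $[X^\mu,X^\nu]=-[Y^\mu,Y^\nu]=i\Theta^{\mu\nu}$. We have
$$D=\alpha\cdot X+\beta\cdot Y,\qquad \alpha=\tfrac\omega2\gamma'+\Theta^{-1}\gamma,\qquad\beta=\tfrac\omega2\gamma'-\Theta^{-1}\gamma,$$
$$\{\alpha_\mu,\alpha_\nu\}=\{\beta_\mu,\beta_\nu\}=2G_{\mu\nu},\qquad\{\alpha_\mu,\beta_\nu\}=2C_{\mu\nu},\qquad\Gamma=\Theta^t\alpha.$$
Put $h=Y\cdot GY$ and $h_L=X\cdot GX$. Then
$$P_0=h+2X\cdot CY+h_L+\omega\Sigma+D_F^2.\tag{5}$$

Omitting hats, $\mathcal D_0+V=\alpha\cdot X_A+\beta\cdot Y+\gamma_*\Phi$. Square this expression, using
$$[X_A^\mu,X_A^\nu]=i(\Theta+\Theta F\Theta^t)^{\mu\nu},\qquad [X_A^\mu,\Phi]=i\Theta^{\mu\nu}D_\nu\Phi,\qquad G-CG^{-1}C=\omega^2g.$$
The result is
$$P_L=(G^{1/2}Y+\mathsf a)^2+\mathcal E,\tag{6}$$
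where $\mathsf a$ and $\mathcal E$ commute with $Y$.

Bringing $\Theta$ to normal form gives $h=\sum_{j=1}^n\omega_j(N_j+\frac12)$, with number operators $N_j$ and $\prod\omega_j^{-1}=c$. We use the associated Hermite bases on both factors. In this basis, $\mathscr S$ consists of the rapidly decreasing matrices. A *finite matrix* is one with finitely many nonzero entries.

Let $\mathcal H^s=\operatorname{dom}(h+h_L)^{s/2}$ be the Shubin spaces [Sh], extended to $s<0$ by duality. Any positive elliptic quadratic Hamiltonian, in particular $P_0$, defines the same scale. Since $V$ and $JVJ^{-1}$ are bounded on each $\mathcal H^s$, induction gives $\operatorname{dom}\mathcal D^j=\mathcal H^j$. By interpolation, each $B\in\{P_0,P_L,P_R,P\}$ defines this scale. By min–max,
$$\|(1+B)^{N/2}e^{-\tau B}\|_1\lesssim\tau^{-N/2-d}\qquad(0<\tau\le1).\tag{7}$$

We use the following classes, always allowing constant matrix coefficients.

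- $\mathcal I_L^m$ is spanned by the operators $b\,q(Y)$, with $b\in\mathscr S$ and $q$ a polynomial of degree at most $m$.
- $\mathcal I_R^m=J\mathcal I_L^mJ^{-1}$.
- $\mathcal I_\infty$ is spanned by products of a left and a right Schwartz operator.
- $\mathcal I^m=\mathcal I_L^m+\mathcal I_R^m+\mathcal I_\infty$.

Elements of $\mathcal I^m$ map $\mathcal H^{s+m}$ to $\mathcal H^s$. Elements of $\mathcal I_\infty$ are trace class, and remain in $\mathcal I_\infty$ when multiplied by polynomials in $X,Y$. Degrees add under multiplication, and $\mathcal I_L^m\mathcal I_R^l\subset\mathcal I_\infty$. Commutation with $h$ does not increase the degree in $Y$. Hence (5) and (6) give
$$[P_0,\mathcal I_L^m]\subset\mathcal I_L^{m+1},\qquad P_L-P_0\in\mathcal I_L^1,\qquad P-P_0\in\mathcal I^1.$$
Also $\Delta_k\in\mathcal I_\infty$, because each word in its expansion contains both $V$ and $JVJ^{-1}$.

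**Lemma 1.** *Let $B_1,B_2\in\{h,P_0,P_L,P_R,P\}$. Let $T_0$ be continuous on Schwartz space, and put $T_{m+1}=B_1T_m-T_mB_2$. For $\operatorname{Re}t\ge0$, on Schwartz vectors,*
$$e^{-tB_1}T_0=\sum_{m<N}\frac{(-t)^m}{m!}T_me^{-tB_2}+\frac{(-t)^N}{(N-1)!}\int_0^1(1-u)^{N-1}e^{-utB_1}T_Ne^{-(1-u)tB_2}\,du.$$

*Proof.* Apply Taylor's formula to $u\mapsto e^{-utB_1}T_0e^{-(1-u)tB_2}$. ∎

For $T_0=1$ we write $T_m(B_1,B_2)$. As formal power series,
$$\mathcal T(B_1,B_2):=\sum_m\frac{(-t)^m}{m!}T_m(B_1,B_2)=e^{-tB_1}e^{tB_2}.$$

## 3. Proof of Theorem A

In this section $t$ is complex and $\tau=\operatorname{Re}t>0$. Write $f(t)\simeq\sum f_kt^k$ if for every $N$ there is an $M$ such that, for small $|t|$,
$$\Big|f(t)-\sum_{k<N}f_kt^k\Big|\lesssim|t|^N(|t|/\tau)^M.\tag{8}$$
Remainders $O(|t|^N\tau^{-N/2-a})$, with $a$ fixed and $N$ arbitrarily large, are negligible in this sense.

**Lemma 2.** *(a) For $K\in\mathcal I_\infty$, we have $\operatorname{Tr}(Ke^{-tP_0})\simeq\sum_j\frac{(-t)^j}{j!}\operatorname{Tr}(KP_0^j)$.*

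*(b) For $K\in\mathcal I_L^m$,*
$$\operatorname{Tr}(Ke^{-tP_0})\simeq\sum_j\frac{(-t)^j}{j!}\operatorname{Tr}\big(KT_j(P_0,h)e^{-th}\big).$$
*The $j$-th term is meromorphic at $0$, and its Laurent series contains only exponents at least $(j-m)/2-n$.*

*Proof.* Part (a) is Taylor's formula, since every $KP_0^j$ is trace class.

For (b), equation (5) shows that $T_j(P_0,h)$ is a polynomial in $X,Y$ of degree at most $j$ in $Y$. The trace in the $j$-th term is therefore a linear combination of traces $\operatorname{Tr}_{\overline{\mathcal K}}(q(Y)e^{-th})$ with $\deg q\le m+j$. The Hermite diagonal of $q(Y)$ is a polynomial in $N_1,\dots,N_n$ of degree at most $\frac12\deg q$. Summing geometric series gives a pole of order at most $n+\frac12\deg q$.

Now take $K=b\,q(Y)$. Apply Lemma 1 to $(B_1,B_2,T_0)=(P_0,h,1)$ and multiply on the right by $K$. The remainder integrand is a finite sum of operators
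$$e^{-utP_0}\,b'\,q'(Y)e^{-(1-u)th}q(Y),\qquad b'\in\mathcal I_L^0,\quad\deg q'\le N.$$
For $u\le\frac12$, the trace norm is $O(\tau^{-(N+m)/2-n})$, because $b'$ is trace class on the left factor. For $u\ge\frac12$, the operator $h^{-(N+m)/2}q'(Y)e^{-(1-u)th}q(Y)$ is uniformly bounded, so (7) gives $O(\tau^{-(N+m)/2-d})$. With its prefactor $t^N$, the remainder is negligible. ∎

Conjugation by $J$ gives the analogous statement for $\mathcal I_R^m$.

**Existence of the expansion.** We have $T_m(P,P_0)\in\mathcal I^m$ for $m\ge1$. In the remainder of Lemma 1, apply (7) to whichever heat factor has the longer time. The trace norm is then $O(|t|^N\tau^{-N/2-d})$, so we may expand term by term using Lemma 2.

The same argument with $T_0=K\in\mathcal I^j$ shows that
$$\operatorname{Tr}(Ke^{-tP})\simeq\sum_{l\in\mathbb Z,\ l\ge-n-j/2}k_lt^l.\tag{9}$$

To identify the coefficients, use the formal identities
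$$\mathcal T(P,P_0)=1+\big(\mathcal T(P_L,P_0)-1\big)+\big(\mathcal T(P_R,P_0)-1\big)+\sum_{k\ge1}\frac{(-t)^k}{k!}\Delta_k\,e^{tP_0},$$
$$\big(\mathcal T(P_L,P_0)-1\big)\mathcal T(P_0,h)=\mathcal T(P_L,h)-\mathcal T(P_0,h).$$
In the first identity, the term $1$ contributes $\operatorname{Tr}e^{-tP_0}=\coth^d(\omega t)\operatorname{tr}e^{-tD_F^2}$. The last term contributes the last sum of (2), by Lemma 2(a). The two middle terms contribute equally, since $P_L$ and $P_R$ are isospectral. By Lemma 2(b) and the second identity, each contributes
$$\operatorname{Tr}\big(\mathcal Z(P_L)-\mathcal Z(P_0)\big),\qquad\mathcal Z(B):=\sum_m\frac{(-t)^m}{m!}\operatorname{Tr}_{\overline{\mathcal K}}\big(T_m(B,h)e^{-th}\big).\tag{10}$$
Here $\mathcal Z(B)$ is a formal Laurent series. Only finitely many $m$ contribute to each coefficient.

**The planar coefficients.** Let $B=(G^{1/2}Y+\mathsf a)^2+\mathcal E$, where $\mathsf a_\mu,\mathcal E$ commute with $Y$. The coefficients of $\mathcal Z(B)$ are universal noncommutative polynomials in $\mathsf a_\mu,\mathcal E$. We claim that
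$$\mathcal Z(B)=c\,t^{-n}\sum_kt^k\mathbf e_k.\tag{11}$$

A noncommutative polynomial is determined by its values on Hermitian matrices of all sizes. We may therefore assume that $\mathsf a_\mu,\mathcal E$ are constant Hermitian matrices. Then $B$ defines the same Sobolev scale over $\overline{\mathcal K}$ as $h$. The Taylor argument above shows that $\mathcal Z(B)$ is the asymptotic series of $\operatorname{Tr}_{\overline{\mathcal K}}e^{-tB}$.

On $L^2(\mathbb R^d)$, the operator $B$ is of Laplace type for a constant metric. Its covariant derivatives in an orthonormal frame are $i(G^{1/2}Y+\mathsf a)_\mu$. They have curvature $i(G\Theta)_{\mu\nu}-[\mathsf a_\mu,\mathsf a_\nu]$ and act on constant endomorphisms by $i[\mathsf a_\mu,\cdot\,]$.

Moreover, $e^{-tB}$ is right multiplication by a Schwartz matrix function $f_t$. Its kernel on the diagonal is $\pi^{-d}(\det\Theta)^{-1}\int f_t$, a fixed multiple of $\operatorname{Tr}_{\overline{\mathcal K}}e^{-tB}$. The local heat kernel expansion therefore proves (11) up to a universal factor. That factor is fixed by $\operatorname{Tr}_{\overline{\mathcal K}}e^{-th}\sim ct^{-n}$.

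Equations (1), (6), (10) and (11) now give (2), in the strong sense (8).

**Explicit coefficients.** The formula for $b_1$ holds because $\mathcal E-U$ has zero spin trace.

In $b_2$, the term $\nabla^2\mathcal E$ contributes nothing. Indeed, when $Z-Z^0$ is Schwartz,
$$[\mathsf a,Z]-[\mathsf a^0,Z^0]=[\mathsf a-\mathsf a^0,Z]+[\mathsf a^0,Z-Z^0]$$
has zero integrated trace. Terms linear in $F$ with constant coefficients vanish too, since $\int\operatorname{tr}F_{\mu\nu}=0$. Modulo such terms and constants, the relation $\{\Gamma^\mu,\Gamma^\nu\}=2g^{\mu\nu}$ gives
$$2^{-d}\operatorname{tr}_{\rm spin}\mathcal E^2\equiv U^2+g^{\mu\nu}D_\mu\Phi D_\nu\Phi+\tfrac12g^{\mu\rho}g^{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}.$$
Since $\Theta^tCG^{-1}C\Theta=\kappa$, we also have $\Omega_{\mu\nu}\Omega_{\mu\nu}\equiv-\kappa^{\mu\rho}\kappa^{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}$. This gives $b_2$.

Finally, $\Delta_1=\{V,JVJ^{-1}\}$. Its trace follows from (1) and $\Theta^tC\Theta=g^{-1}-2$.

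**General cutoffs.** For $N\geq0$, estimate (8) for $\operatorname{Tr}e^{-tP}$ extends to the whole strip $0<\tau\le1$. This is because (7) suffices when $|t|$ is bounded below.

For $\chi\in C_c^\infty(-2,2)$, write $\chi(s)=\int\vartheta(y)e^{-(1+iy)s}dy$ with $\vartheta$ Schwartz. Insert $t=(1+iy)/\Lambda^2$ in (8), and note that $\int\vartheta(y)(1+iy)^kdy=\chi_k$. This gives the expansion, with remainder bounded by $\Lambda^{-2N}$ times a $C^m$ norm of $\chi$.

A dyadic partition writes any Schwartz $\chi$ as $\sum_{j\ge0}\chi^{[j]}(2^{-j}\cdot)$, where the $\chi^{[j]}\in C_c^\infty(-2,2)$ have all $C^m$ norms decreasing faster than any power of $2^{-j}$. Apply the compactly supported case with $2^j\Lambda^2$ in place of $\Lambda^2$, and sum over $j$. ∎

## 4. Proof of Theorem B

Fix $\lambda\in I$ and let $k\to\infty$ in (3). Put $R=(P_0-E)^{-1}$, so that $\|R\|=O(1)$. We assume $\det C\ne0$ except in the proof of (iii).

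We first express $N-N_0$ as an index of a sandwiched resolvent. We then compute a limiting symbol for that resolvent and apply a Szegő-type lemma.

### Step 1. Reduction to an index

For orthogonal projections with compact difference, put
$$\operatorname{ind}(\Pi,\Pi')=\dim(\operatorname{Ran}\Pi\cap\ker\Pi')-\dim(\ker\Pi\cap\operatorname{Ran}\Pi').$$
This index is additive, and equals $\operatorname{Tr}(\Pi-\Pi')$ when the difference is trace class [ASS].

Let $\mathsf s$ be the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or a direct sum of copies of it. For compact self-adjoint $K$ and $|\epsilon|<1$, define
$$\iota_\epsilon(K)=\operatorname{ind}\big(1_{(\epsilon,\infty)}(\mathsf s+K),\,1_{(0,\infty)}(\mathsf s)\big).$$
Then
$$K'-\epsilon'\le K-\epsilon\quad\Longrightarrow\quad\iota_{\epsilon'}(K')\le\iota_\epsilon(K).\tag{12}$$
Indeed, the positive spectral subspace of $\mathsf s+K'-\epsilon'$ meets the nonpositive spectral subspace of $\mathsf s+K-\epsilon$ trivially.

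We use the Birman–Schwinger principle in the following form [Pu, §2.4]. If $P'=P_0+\mathcal G^*\mathsf s\mathcal G$ as forms, $\mathcal G(1+P_0)^{-1/2}$ is compact, and $E$ lies in neither spectrum, then
$$N_{P'}(E)-N_0(E)=\iota_0(\mathcal GR\mathcal G^*).$$
If $E$ is an eigenvalue of $P'$, approach it from below and use (12). In all cases, $N_{P'}(E)-N_0(E)$ lies between $\iota_\epsilon(\mathcal GR\mathcal G^*)$ and $\iota_{-\epsilon}(\mathcal GR\mathcal G^*)$, for every $0<\epsilon<1$.

By (6), $P_L-P_0=u\cdot Y+u_0$, with $u=2C\Theta\hat A$ and $u_0\in\mathcal I_L^0$. Let $\rho$ be the diagonal matrix with entries
$$\rho_j=e^{-|j|}+\sup_{0\le\mu\le d,\ l}\|(u_\mu)_{jl}\|^{1/2}.$$
Then $\rho$ and all $\rho^{-1}u_\mu$ are rapidly decreasing. With $w=(\frac12+\frac h{2E})^{1/4}$, set
$$\mathcal G_L=\begin{pmatrix}\Lambda^{1/2}w\rho\\ \frac12\Lambda^{-1/2}w^{-1}\rho^{-1}(P_L-P_0)\end{pmatrix},\qquad\mathcal G_R=J\mathcal G_LJ^{-1}.$$
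Then $\mathcal G_L^*\mathsf s\mathcal G_L=P_L-P_0$.

The entries of $\mathcal G_L$ are sums of terms $\Lambda^{1/2}mb$. Here $b\in\mathcal I_L^0$ is independent of $k$, and $m$ is one of $w$, $w^{-1}Y^\mu/\Lambda$, $w^{-1}/\Lambda$. In the first two cases $b$ is scalar in spin. Each $m(1+h/E)^{-1/2}$ is compact on $\overline{\mathcal K}$ and uniformly bounded in $k$. The principle therefore applies to $\mathcal G=\binom{\mathcal G_L}{\mathcal G_R}$ and $P'=P-\Delta_1$.

### Step 2. Localization in energy

Let $\psi=1_{[E/4,4E]}(h)$ and $\psi_L=1_{[E/4,4E]}(h_L)$. We claim that replacing $\mathcal G_L,\mathcal G_R$ by $\mathcal G_L\psi,\mathcal G_R\psi_L$ changes $\mathcal GR\mathcal G^*$ by $O(\Lambda^{-1})$ in norm.

With or without the cutoffs, $\|\mathcal G(1+P_0/E)^{-1/2}\|\lesssim\Lambda^{1/2}$. Hence the spectrum of $P_0$ outside $[E/2,2E]$ contributes $O(\Lambda/E)$.

Let $\Pi$ be the eigenprojection of one of the $O(E)$ distinct eigenvalues $E'\in[E/2,2E]$. The recursion of Lemma 1 for $(h,P_0,b)$ gives
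$$(h-E')^Nb\Pi=T_N\Pi,\qquad T_N\in\mathcal I_L^N.$$
This operator has norm $O(\Lambda^N)$. On the range of $1-\psi$ we have $|h-E'|\gtrsim E+h$. Thus $\|\mathcal G_L(1-\psi)\Pi\|\lesssim\Lambda^{1/2-N}$ for every $N\geq1$. Summing over $E'$, and conjugating by $J$ for $\mathcal G_R$, proves the claim.

### Step 3. The resolvent as a short-time integral

Put $t_*=\pi/4\omega$ and $\mathsf p_k=(-1)^ke^{-i\pi D^2/2\omega}$. Then $\mathsf p_k=(-1)^k\mathsf p_L\mathsf p_R\gamma_*$, where $\mathsf p_L,\mathsf p_R$ are the parities of the two oscillator factors. Set
$$\mathcal V=e^{-2it_*(P_0-E)}=e^{i\pi\lambda}u_F\mathsf p_k,\qquad M=\cot\big(t_*(P_0-E)\big)=i\frac{1+\mathcal V}{1-\mathcal V}.$$
Since $\mathsf p_k^2=1$, we have $M=M'+M''\mathsf p_k$, with $r\times r$ matrices $M',M''$ independent of $k$. Evaluating the integral on each eigenspace of $P_0$ verifies that
$$R=\frac12\int_{-t_*}^{t_*}(i\operatorname{sgn}t+M)e^{-it(P_0-E)}dt.\tag{13}$$

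The oscillator equations of motion give
$$X(t):=e^{itP_0}Xe^{-itP_0}=\cos(2\omega t)X+\omega^{-1}\sin(2\omega t)\,\Theta(GX+CY).$$
As $C$ is invertible, $\sin^2(2\omega t)h$ is a quadratic polynomial in $X(t)$ and $X$ with bounded coefficients. Order the factors $X(t)$ to the left, and use $e^{-itP_0}X(t)=Xe^{-itP_0}$. For $b_1,b_2\in\mathcal I_L^0$, this shows that $\sin^2(2\omega t)\,b_1e^{-itP_0}b_2h$ is uniformly bounded. Hence
$$\|b_1e^{-isP_0/\Lambda}b_2\psi\|\lesssim(1+s^2)^{-1}\qquad(|s|\le\Lambda t_*).\tag{14}$$
The constant is controlled by a product of Schwartz seminorms of $b_1$ and $b_2$.

The same bound holds for $\|b_1e^{-is\ell_\eta}b_2\|$, uniformly in $s\in\mathbb R$ and $\eta\in\mathbb S$. This follows in the same way from $e^{is\ell_\eta}Xe^{-is\ell_\eta}=X+s\xi$, since $|\xi|$ is bounded below.

Next, $\Theta G$ is skew and invertible, so $\cos(2\omega t)+\omega^{-1}\sin(2\omega t)\Theta G$ is invertible for all $t$. Thus $h_L$ is a quadratic polynomial in $X(t)$ and $Y$ with bounded coefficients. For $b_2'\in\mathcal I_R^0$ we obtain $\|b_1e^{-itP_0}b_2'\psi_L\|\lesssim E^{-1}$. By (13), the left–right blocks of $\mathcal GR\mathcal G^*$ are $O(\Lambda^{-1})$. Therefore, in norm,
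$$\mathcal GR\mathcal G^*=K_k\oplus JK_kJ^{-1}+O(\Lambda^{-1}),\qquad K_k:=\mathcal G_L\psi R\psi\mathcal G_L^*.$$

### Step 4. A Szegő lemma

Put $\hat\eta=Y/\Lambda$ and $\hat\nu=(E-h)/\Lambda$. An *elementary sequence* is a fixed noncommutative polynomial in the following operators:

- finite matrices $b$ on $\mathcal K\otimes\mathbb C^r$;
- $\varphi(\hat\nu)$, with $\varphi\in C_c^\infty(\mathbb R)$;
- the $\hat\eta^\mu$ and $\mathsf p_k$.

Each monomial must contain at least one $b$ and one $\varphi(\hat\nu)$. The *symbol* of the sequence is the function of $(\nu,\eta)\in\mathbb R\times\mathbb S$ obtained by substituting
$$b\mapsto\mathsf b=\begin{pmatrix}b&0\\0&\mathsf p_Lb\mathsf p_L\end{pmatrix},\quad\hat\eta\mapsto\begin{pmatrix}\eta&0\\0&-\eta\end{pmatrix},\quad\hat\nu\mapsto\nu,\quad\mathsf p_k\mapsto\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This doubling is separate from the one on which $\mathsf s$ acts. We also allow matrices of elementary sequences.

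A general sequence $K_k$ *has symbol* $\mathsf K$ if, for each $\delta>0$, there is an elementary $Z_k$ with symbol $z$ such that $\limsup\|K_k-Z_k\|<\delta$ and $\sup\|\mathsf K-z\|<\delta$. Put
$$dm=\frac{2^{d-1}c}{(n-1)!}\,d\nu\,d\eta.$$

**Lemma 3.** *Suppose self-adjoint compact operators $K_k$ on $\mathcal H\oplus\mathcal H$ have a self-adjoint symbol $\mathsf K$. For $-1<\epsilon_1<\epsilon<\epsilon_2<1$,*
$$\int\iota_{\epsilon_2}(\mathsf K)\,dm\le\liminf\frac{\iota_\epsilon(K_k)}{\Lambda^{d-1}}\le\limsup\frac{\iota_\epsilon(K_k)}{\Lambda^{d-1}}\le\int\iota_{\epsilon_1}(\mathsf K)\,dm.$$
*The integrands are bounded and compactly supported.*

*Proof.* The last assertion follows from (12), since $\mathsf K$ is a uniform limit of compactly supported functions of bounded rank.

An elementary $Z_k$ is uniformly bounded. It acts within the span of the Hermite vectors with bounded left index and $|h-E|\lesssim\Lambda$, a space of dimension $O(\Lambda^{d-1})$. We claim that
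$$\Lambda^{1-d}\operatorname{Tr}Z_k\longrightarrow\int\operatorname{Tr}z\,dm.$$

Ladder operators shift $\hat\nu$ by $O(\Lambda^{-1})$, and $[\hat\eta^\mu,\hat\eta^\nu]=O(\Lambda^{-2})$. The substitution respects the commutation relations with $\mathsf p_k$. Up to trace errors $O(\Lambda^{d-2})$, we may therefore take
$$Z_k=b\,\mathsf p_k^e\,q\,\varphi(\hat\nu),\qquad e\in\{0,1\},$$
where $q$ is a monomial in the right ladder operators divided by $\Lambda$.

If $q$ changes some $N_j$, both sides of the claim vanish. Otherwise the diagonal of $q\varphi(\hat\nu)$ is, up to $O(\Lambda^{-2})$,
$$\prod_j(N_j/E)^{\alpha_j}\,\varphi\big((E-h)/\Lambda\big).$$
As a function of $(N_j)\in\mathbb R_+^n$, this has gradient $O(\Lambda^{-1})$ and support of volume $O(\Lambda^{d-1})$.

For $e=1$, its lattice sum carries the sign $(-1)^{\sum N_j}$. Pairing neighbours shows that the sum is $O(\Lambda^{d-2})$. The symbol is off-diagonal, so its trace is zero.

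For $e=0$, the lattice sum equals the integral up to $O(\Lambda^{d-2})$. The region $\sum\omega_jN_j\le E$ has volume $cE^n/n!$. Polar coordinates therefore give
$$\Lambda^{1-d}\operatorname{Tr}Z_k\longrightarrow\frac{2^dc}{(n-1)!}\operatorname{Tr}b\int\varphi\,d\nu\int q\,d\eta.$$
This equals $\int\operatorname{Tr}z\,dm$, because $z$ has two diagonal blocks. The claim is proved.

Now let $Z_k$ be self-adjoint. Elementary sequences form an algebra, so for every polynomial $f$,
$$\Lambda^{1-d}\operatorname{Tr}\big(f(\mathsf s+Z_k)-f(\mathsf s)\big)\longrightarrow\int\operatorname{Tr}\big(f(\mathsf s+z)-f(\mathsf s)\big)\,dm.$$
The dimension bound and Weierstrass approximation extend this to continuous $f$. Choosing $f$ between the indicators of two half-lines proves the lemma for $Z_k$. The general case follows from (12), approximating by real parts of elementary sequences. ∎

### Step 5. The symbol of the resolvent

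Let $\mathsf V$ and $\mathsf M_\lambda$ be obtained from $\mathcal V$ and $M$ by replacing $\mathsf p_k$ with $\sigma_1$.

**Lemma 4.** *For spin-scalar $b_1,b_2\in\mathcal I_L^0$, the sequence $\Lambda\psi b_1Rb_2\psi$ has symbol*
$$\frac12\int_{\mathbb R}\mathsf b_1(i\operatorname{sgn}s+\mathsf M_\lambda)e^{-is(\ell_\eta-\nu)}\mathsf b_2\,ds.$$

*Proof.* Substitute $t=s/\Lambda$ in (13). By (14) and its analogue for $\ell_\eta$, we may replace the $b_i$ by finite matrices and restrict both integrals to $|s|\le s_0$. The norm errors are arbitrarily small, uniformly in $k$.

Apply Lemma 1 to $(P_0,h,b_2)$. By (5), $T_j=(2X\cdot CY)^jb_2$ modulo $\mathcal I_L^{j-1}$. Hence
$$e^{-is(P_0-E)/\Lambda}b_2\psi=\sum_{j<N}\frac{(-is)^j}{j!}(2X\cdot C\hat\eta)^jb_2\,e^{is\hat\nu}\psi+\mathcal R_N(s),$$
where
$$\limsup_k\sup_{|s|\le s_0}\|\mathcal R_N(s)\|\le\frac{s_0^N}{N!}\limsup_k\|(2X\cdot C\hat\eta)^Nb_2\psi\|.$$
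A word of length $N$ in $X$, applied to a fixed finite matrix, has norm $O(L^N\sqrt{N!})$ for some constant $L$. A word of length $N$ in $\hat\eta$, applied to $\psi$, has norm with $\limsup$ at most $L^N$. The right side therefore tends to zero as $N\to\infty$. For the same reason, the Taylor series of $e^{-is\ell_\eta}\mathsf b_2$ converges uniformly for $|s|\le s_0$.

Integrating over $s$ produces functions of $\hat\nu$ that lie in $C_0(\mathbb R)$, by the Riemann–Lebesgue lemma. Approximate them uniformly by functions in $C_c^\infty$. The factors $\psi$ then become redundant for large $k$, and we obtain an elementary sequence. Finally, the symbol substitution sends $(2X\cdot C\hat\eta)^jb_2$ to $\ell_\eta^j\mathsf b_2$. ∎

By (13) and (14), the terms of $K_k$ containing $u_0$ are $O(\Lambda^{-1})$. The factors $m\psi$ from Step 1 are uniformly bounded, and $w=1+O(\Lambda^{-1})$ on the support of an elementary sequence. Hence $K_k$ has the self-adjoint symbol
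$$\mathsf K_\lambda=\frac12\int_{\mathbb R}\mathsf G(i\operatorname{sgn}s+\mathsf M_\lambda)e^{-is(\ell_\eta-\nu)}\mathsf G^*ds,$$
where
$$\mathsf G=\binom{\rho}{\frac12\rho^{-1}v},\qquad v=\operatorname{diag}\big(-\xi\cdot\hat A,\ -\xi\cdot\widehat{A^-}\big).$$
Define
$$\Xi(\lambda)=2\int\iota_0\big(\mathsf K_\lambda(\nu,\eta)\big)\,dm.\tag{15}$$
Replacing $\lambda$ by $\lambda+1$ amounts to replacing $\sigma_1$ by $-\sigma_1$. This is conjugation by $\operatorname{diag}(1,-1)$, so $\Xi$ is $1$-periodic.

Combine Steps 1–3 with (12) and Lemma 3, and let the thresholds tend to zero. We obtain
$$\Lambda^{1-d}\big(N_{P'}(E)-N_0(E)\big)\to\Xi(\lambda)\quad\text{if }\ker(\mathsf s+\mathsf K_\lambda)=0\text{ almost everywhere.}\tag{16}$$

### Step 6. The Wilson loop

Choose a Schrödinger representation in which $\ell_\eta$ is multiplication by the first coordinate. Locally, this can be done continuously in $\eta$ by metaplectic operators. Let $\mathrm{ev}_\nu$ denote restriction to the hyperplane where that coordinate equals $\nu$. Put
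$$\mathsf T=\mathsf G(\ell_\eta-\nu-i0)^{-1}\mathsf G^*=i\int_0^\infty\mathsf Ge^{-is(\ell_\eta-\nu)}\mathsf G^*ds,\qquad\mathsf Z=\sqrt\pi\,\mathrm{ev}_\nu\mathsf G^*.$$
These operators are compact and norm continuous in $(\nu,\eta)$. They satisfy $\operatorname{Im}\mathsf T=\mathsf Z^*\mathsf Z$, and we have $\mathsf G^*\mathsf s\mathsf G=v$.

We use two standard facts of stationary scattering theory [Ya, Chapters 1 and 5]. They apply because the sandwiched resolvent is compact and norm continuous up to the real axis. First, $\mathsf s+\mathsf T$ is invertible for almost every $\nu$. Second, at such points,
$$S:=S_A\oplus S_{A^-}=1-2i\,\mathsf Z(\mathsf s+\mathsf T)^{-1}\mathsf Z^*.\tag{17}$$

The definition of $\mathsf K_\lambda$ gives
$$\mathsf K_\lambda=\operatorname{Re}\mathsf T+\mathsf Z^*\mathsf M_\lambda\mathsf Z=\mathsf T-\mathsf Z^*(i-\mathsf M_\lambda)\mathsf Z.$$
Also $2i(i-\mathsf M_\lambda)^{-1}=1-\mathsf V^{-1}$, where $\mathsf V=e^{i\pi\lambda}u_F\sigma_1$. Using the general identity $\dim\ker(1-ab)=\dim\ker(1-ba)$, we get
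$$\dim\ker(\mathsf s+\mathsf K_\lambda)=\dim\ker(\mathsf VS-1)=\dim\ker(W-e^{-2\pi i\lambda}).$$
The last equality follows by eliminating the second component from $\mathsf VSy=y$.

Since $W-u_F^2$ is compact, the values of $\lambda$ with nontrivial kernel are discrete in $I$. The operator $\mathsf M_\lambda$ is continuous and increasing in $\lambda$ on each component of $I$, and hence so is $\mathsf K_\lambda$. By (12), $\iota_0(\mathsf K_\lambda)$ is locally constant away from those values, is left continuous, and jumps by the dimension of the kernel. Integration proves (4).

It follows that the hypothesis of (16) holds at every continuity point of $\Xi$.

Finally, $P-P'=\Delta_1$ is compact. For each $\delta>0$ it is a finite-rank operator plus one of norm less than $\delta$. Hence
$$N_{P'}(E-\delta)-O(1)\le N(E)\le N_{P'}(E+\delta)+O(1).$$
Apply (16) at continuity points on either side of $\lambda$, and let them tend to $\lambda$. This proves (i).

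### Step 7. Parts (ii) and (iii)

For the field $\tau A$, formula (17) becomes $1-2i\tau\mathsf Z(\mathsf s+\tau\mathsf T)^{-1}\mathsf Z^*$, which is meromorphic in $\tau$. Put $B=A+A^-$. The derivative of $S_{\tau A^-}S_{\tau A}$ at $\tau=0$ is
$$2\pi i\,\mathrm{ev}_\nu(\xi\cdot\hat B)\,\mathrm{ev}_\nu^*.$$

Suppose this vanishes for all $(\nu,\eta)$. For $q\perp\xi$, the operator $e^{iq\cdot X}$ commutes with $\ell_\eta$. Computing the trace fibrewise gives $\operatorname{Tr}_{\mathcal K}(\xi\cdot\hat B\,e^{iq\cdot X})=0$. As $\xi$ takes every direction, the Fourier transform of $B$ at $q$ is entrywise parallel to $q$. Thus $\partial_\mu B_\nu-\partial_\nu B_\mu=0$. But this expression is twice the even part of $\partial_\mu A_\nu-\partial_\nu A_\mu$, contrary to the hypothesis.

Fix $(\nu,\eta)$ at which the derivative is nonzero. For real $\tau$ outside a discrete set, $\mathsf s+\tau\mathsf T$ is invertible and $S_{\tau A^-}S_{\tau A}\ne1$. Both properties persist in a neighbourhood of $(\nu,\eta)$. There, $W$ is a unitary that differs from the scalar $u_F^2$ by a nonzero compact operator. It therefore has an eigenvalue other than $u_F^2$. By (4), $\Xi$ is nonconstant. This proves (ii).

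For (iii), let $C=0$. Then $P-P_0\in\mathcal I^0$ is bounded. Let $e$ project onto the Hermite vectors whose left index or right index has length at most $m$. By (5), $e$ commutes with $P_0$.

Choose $\delta>0$ smaller than the distance from the energies (3) to $\operatorname{spec}P_0$. For $m$ large enough,
$$\pm(P-P_0)\le\delta+\|P-P_0\|\,e.$$
By min–max, $|N(E)-N_0(E)|$ is at most the number of eigenvalues of $P_0$ on $\operatorname{Ran}e$ within a fixed distance of $E$. That number is $O(E^{n-1})=O(\Lambda^{d-2})$. ∎

## 5. Proof of Theorem C

**(i)** Put $s=n/p$ and first let $a\in\mathcal L_p$. The counting function $N_h$ of $h$ on $\overline{\mathcal K}$ satisfies $N_h(x)\lesssim x^n$ and $N_h(x)\sim cx^n/n!$. The number of singular values of $ah^{-s}$ above $\epsilon$ is
$$2^d\sum_jN_h\big((\mu_j(a)/\epsilon)^{1/s}\big).$$
Dominated convergence gives the asserted limit for $ah^{-s}$. We also get $\mu_j(ah^{-s})\lesssim\|a\|_pj^{-1/p}$. The same bound holds for $a(1+P)^{-s}$, since $h^s(1+P)^{-s}$ is bounded.

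By Ky Fan's inequality, it suffices to prove
$$\mu_j\big(a(1+P)^{-s}-ah^{-s}\big)=o(j^{-1/p}).\tag{18}$$
Let $e$ run through increasing finite-rank Hermite projections on the left factor. Then $\|a-ae\|_p\to0$, so the bounds above reduce (18) to the case $a=e$.

Write $s=m\sigma$ with $m\in\mathbb N$ and $0<\sigma<\frac12$. We have
$$Z:=e(1+P)^{-\sigma}-h^{-\sigma}e=\frac{\sin\pi\sigma}\pi\int_0^\infty x^{-\sigma}(h+x)^{-1}e(h-P-1)(1+P+x)^{-1}dx.$$
Here $e(h-P-1)\in\mathcal I^1$. On the range of $e$, the scale $\mathcal H^l$ is defined by $h$ alone. Each of the two resolvents therefore gains one derivative, with norm $O((1+x)^{-1/2})$. It follows that $Z$ maps $\mathcal H^l$ to $e\mathcal H^{l+1}$ for all $l\ge0$.

Consequently,
$$e(1+P)^{-s}-h^{-s}e=\sum_{j=0}^{m-1}h^{-j\sigma}Z(1+P)^{-(m-1-j)\sigma}$$
maps $\mathcal H$ into $e\mathcal H^{2s+1-2\sigma}$. It is thus $eh^{-s-1/2+\sigma}$ times a bounded operator, which proves (18).

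If $a\notin\mathcal L_p$, apply the result to $ea$ and use $\|ea\|_p\to\infty$.

For $p=1$, equation (18) lets us replace $a\langle\mathcal D\rangle^{-d}$ by $ah^{-n}$ in any Dixmier trace. For $a\ge0$ the latter operator is positive, so its Dixmier trace is the limit already computed. The general case follows by linearity.

**(ii)** We have $y_i\in\mathcal I^0$ and $[P,\mathcal I^j]\subset\mathcal I^{j+1}$. For $K\in\mathcal I^j$, the Connes–Moscovici expansion [CM, Appendix B] therefore applies:
$$\langle\mathcal D\rangle^zK\sim\sum_{i\ge0}\binom{z/2}i\operatorname{ad}_P^i(K)\langle\mathcal D\rangle^{z-2i},$$
with remainders whose orders on the scale $\mathcal H^s$ tend to $-\infty$.

Put $N=\sum n_i$. Repeated use of this expansion gives
$$y\sim\sum_{j\ge N}K_j\langle\mathcal D\rangle^{N-2j},\qquad K_j\in\mathcal I^j.$$
After sufficiently many terms, the remainder contributes a function holomorphic on any prescribed right half-plane.

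By (9) and the Mellin transform, $\operatorname{Tr}(K_j(1+P)^{-s})$ has at most simple poles, located at integers $s\le n+j/2$. Here $z=2s+N-2j$. Hence $z\equiv N\pmod2$ and $z\le d+N-j\le d$. ∎

## References

- [ASS] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994).
- [BD] F. Belmonte, G. De Nittis, *Dixmier trace and the DOS of magnetic operators*, arXiv:2111.03410.
- [CM] A. Connes, H. Moscovici, *The local index formula in noncommutative geometry*, Geom. Funct. Anal. 5 (1995).
- [DS] G. De Nittis, M. Sandoval, *The noncommutative geometry of the Landau Hamiltonian: metric aspects*, arXiv:2006.06785.
- [Gi] P. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press, 1995.
- [GW] V. Gayral, R. Wulkenhaar, *Spectral geometry of the Moyal plane with harmonic propagation*, arXiv:1108.2184.
- [HP] M. Hitrik, I. Polterovich, *Regularized traces and Taylor expansions for the heat semigroup*, J. London Math. Soc. 68 (2003).
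- [MSZ] E. McDonald, F. Sukochev, D. Zanin, *Semiclassical Weyl law and exact spectral asymptotics in noncommutative geometry*, arXiv:2106.02235.
- [Po] R. Ponge, *Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I*, arXiv:2604.15008.
- [PRV] A. Pushnitski, G. Raikov, C. Villegas-Blas, *Asymptotic density of eigenvalue clusters for the perturbed Landau Hamiltonian*, arXiv:1110.3098.
- [Pu] A. Pushnitski, *The Birman–Schwinger principle on the essential spectrum*, arXiv:0911.2134.
- [Sh] M. Shubin, *Pseudodifferential Operators and Spectral Theory*, Springer, Chapter IV.
- [SJC] T. K. Sarkar, M. R. Jim, S. H. H. Chowdhury, *Affine left–right Dirac data on the Moyal plane*, arXiv:2605.10250.
- [Va] D. Vassilevich, *Heat kernel, effective action and anomalies in noncommutative theories*, JHEP 08 (2005) 085.
- [We] A. Weinstein, *Asymptotics of eigenvalue clusters for the Laplacian plus a potential*, Duke Math. J. 44 (1977).
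- [Ya] D. Yafaev, *Mathematical Scattering Theory: General Theory*, AMS, 1992.
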